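\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Will}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\HH}{\mathbb H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\sech}{\operatorname{sech}}
\numberwithin{equation}{section}

\title{Global Existence, Convergence, and Conformal Degeneration for the
M\"obius-Invariant Willmore Flow of Tori of Revolution}
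\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the M\"obius-invariant Willmore flow of every umbilic-free
torus of revolution in the three-sphere exists for all time. No energy
bound is assumed. If the initial torus is embedded, the flow remains
embedded and converges smoothly to a M\"obius image of the Clifford torus.
A nonembedded torus either converges smoothly to a Willmore torus, or its
conformal class diverges and its energy tends to $4\pi k$ for an integer
$k\geq3$. Both cases occur, and $12\pi$ is the optimal energy threshold
for convergence. The proof combines a coercive identity for the reciprocal
curvature of the hyperbolic profile with a maximum principle for the
time-averaged normal velocity.
\end{abstract}

\section{Introduction and main results}

\subsection{The Willmore functional and tori of revolution}

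For a geometric gradient flow one first wants to know whether large initial
data give global solutions, and whether these reach a critical point. For
flows of fourth order the answer usually requires an energy bound, since
there is no comparison principle to preserve a pointwise curvature
condition. We answer both questions, at arbitrary energy, for the
M\"obius-invariant Willmore flow of tori of revolution.

The Willmore energy of an immersed torus $F\colon\Sigma\to\Sph^3$ with
trace mean curvature $H$ is
\[
 \Will(F)=\int_\Sigma\Bigl(1+\frac14|H|^2\Bigr)\dd\mu .
\]
It is M\"obius invariant and becomes $\frac14\int|H|^2\dd\mu$ after
stereographic projection. By Marques and Neves \cite{MarquesNeves}, its
minimum $2\pi^2$ is attained exactly at the M\"obius images of the Clifford
torus.

The $L^2$-gradient flow of $\Will$ was analysed by Kuwert and Sch\"atzle
\cite{KuwertSchaetzle}. Dall'Acqua, M\"uller, Sch\"atzle, and Spener
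\cite{DMSS} proved that it takes tori of revolution of energy at most
$8\pi$ to the Clifford torus, and that $8\pi$ cannot be increased.
M\"uller and Spener \cite{MuellerSpener} had found the corresponding
threshold for the elastic flow in the hyperbolic plane, whose singularities
were studied further by Schlierf \cite{Schlierf}. For the flow with fixed
conformal class, convergence for certain rotational data of large energy is
proved in \cite{DMRS}. These works, like ours, use the correspondence
between tori of revolution and hyperbolic curves exploited by Langer and
Singer \cite{LangerSingerTori,LangerSinger}.

\subsection{The M\"obius-invariant flow}

Jakob \cite{JakobShortTime} introduced the M\"obius-invariant Willmore flow
\begin{equation}\label{eq:miwf}
 \partial_tF=-|A^0|^{-4}\,\nabla_{L^2}\Will(F)\tag{MIWF}
\end{equation}
and proved short-time existence and uniqueness. Here $A^0$ is the
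trace-free second fundamental form, so the equation is defined on
umbilic-free tori. Its leading coefficient depends on curvature. It becomes
infinite if an umbilic forms and tends to zero if $|A^0|$ blows up, and the
energy excludes neither event.

Global existence and convergence are known near the Clifford torus, near
umbilic-free local minimizers, and near trajectories that already converge
to such surfaces \cite{JakobGlobal}. Apart from explicit homogeneous
solutions, the results for large data leave the lifespan undetermined.
Jakob \cite{Jakob} describes the subsequential limits at the maximal time
for energy at most $8\pi$, discusses divergent trajectories, and records
the lower bound for $|A^0|$ as an open question. Ahmedou and Jakob
\cite{AhmedouJakobUnique,AhmedouJakob} prove uniqueness of finite-time
varifold limits under quantitative nonumbilicity. In \cite{AhmedouJakob}
they also show that a trajectory of Hopf tori converges, together with its
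conformal class, provided that it is global. That paper is our starting
point. We follow its strategy of extracting curvature information from the
weighted dissipation, in a symmetry class where, unlike the Hopf class,
nonumbilicity is not automatic.

\subsection{Global existence at arbitrary energy}

A \emph{torus of revolution} is an immersion which, after a stereographic
projection and a choice of coordinates on $\Sigma$, has the form
\begin{equation}\label{eq:revolution}
 F_\gamma(u,\vartheta)=\bigl(x(u),\,y(u)\cos\vartheta,\,y(u)\sin\vartheta\bigr).
\end{equation}
Its \emph{profile} $\gamma=(x,y)$ is a smooth closed immersed curve in the
hyperbolic half-plane $\HH^2=\{y>0\}$. If $L$ is the hyperbolic length of
$\gamma$, the marked conformal modulus of $F_\gamma$ is $iL/(2\pi)$.

\begin{theorem}[Global existence]\label{thm:global}
Let $F_0$ be a smooth umbilic-free torus of revolution. Then the solution of
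\eqref{eq:miwf} starting at $F_0$ exists for all $t\geq0$ and consists of
smooth umbilic-free tori of revolution. Its profile length satisfies
$L(t)\leq L(0)+C(1+\sqrt t)$, where $C$ depends only on $\Will(F_0)$.
\end{theorem}

The torus $F_\gamma$ is umbilic-free exactly when the hyperbolic curvature
$\kappa$ of $\gamma$ has no zero. We orient $\gamma$ so that $\kappa>0$ and
put $v=1/\kappa$. The leading part of the derivative of $\int v_s^2\dd s$
turns out to be minus a sum of squares. Together with the energy
$\int v^{-2}\dd s$, this quantity controls $\kappa$ from both sides. The
same pair of integrals gives positivity for the thin-film equation in the
work of Bernis and Friedman \cite{BernisFriedman}.

The curvature of $\HH^2$ contributes a further term of size $\int v^6\dd s$,
which the dissipation does not control. It would allow a whole arc of the
profile to become geodesic in finite time. To exclude this we average the
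normal velocity up to a hypothetical singular time. A weighted area identity
shows that the normalized average is negative somewhere. On the other hand,
the average satisfies a second-order differential inequality that makes it
nonnegative.

\subsection{Infinite-time endpoints}

Let $n$ be the turning number of the positively curved profile. It is
constant along the flow. We have $n\geq1$, and $n=1$ precisely when the
torus is embedded (Lemma~\ref{lem:angle}).

\begin{theorem}[Convergence of all embedded tori]\label{thm:embedded}
Let $F_0$ be an embedded umbilic-free torus of revolution, of any energy.
Then every $F_t$ is embedded, and $F_t$ converges exponentially in every
$C^m$ norm to an embedding onto a M\"obius image of the Clifford torus.
\end{theorem}

The convergence holds for the solution itself, without a change of gauge.
Flows of higher order typically lose convexity and embeddedness
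\cite{Blatt}; an earlier exception is the affine flow of convex curves
studied by Andrews \cite{Andrews}. By the stability theorem in
\cite{JakobGlobal}, global existence and convergence modulo
reparametrization extend to all smooth tori, symmetric or not, in a
$C^{4,\alpha}$-neighborhood of the data in Theorem~\ref{thm:embedded}.

\begin{theorem}[Endpoint alternative for nonembedded tori]\label{thm:immersed}
Let $n\geq2$, and let $F_0$ be an umbilic-free torus of revolution with
turning number $n$. Exactly one of the following holds as $t\to\infty$:
\begin{enumerate}[label=\textup{(\alph*)}]
 \item $F_t$ converges smoothly to an umbilic-free Willmore torus of
 revolution;
 \item $L(t)\to\infty$, so that the conformal class leaves every compact
 subset of moduli space, and $\Will(F_t)\to4\pi k$ for an integer
 $k\geq n+1$.
\end{enumerate}
The infimum of $\Will$ over all such $F_0$ equals $4\pi(n+1)$ and is not
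attained. There is $\varepsilon_n>0$ such that \textup{(b)} holds whenever
$\Will(F_0)<4\pi(n+1)+\varepsilon_n$.
\end{theorem}

\begin{corollary}[The optimal threshold]\label{cor:threshold}
Every umbilic-free torus of revolution with $\Will\leq12\pi$ flows to a
M\"obius image of the Clifford torus. For each $\varepsilon>0$ there is a
smooth global trajectory of energy less than $12\pi+\varepsilon$ whose
conformal class diverges.
\end{corollary}

Thus the convergence of global trajectories, proved for Hopf tori in
\cite{AhmedouJakob}, fails for general tori. We do not settle global
existence for Hopf tori; see Remark~\ref{rem:hopf}.

\subsection{Organization}

Section~\ref{sec:setting} derives the reduced equation.
Sections~\ref{sec:length} and~\ref{sec:coercive} contain the a priori
estimates, and Section~\ref{sec:global} proves Theorem~\ref{thm:global}.
Section~\ref{sec:long} analyses long profiles of small dissipation.
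Sections~\ref{sec:convergence} and~\ref{sec:degeneration} prove
Theorems~\ref{thm:embedded} and~\ref{thm:immersed}.

\section{Setting, conventions, and the reduced equation}\label{sec:setting}

\subsection{Curve geometry}

By M\"obius covariance we may work in $\R^3$. Let $s$ be hyperbolic
arclength along $\gamma=(x,y)$. Unless stated otherwise, integrals and the
norms $\|\cdot\|_p$ refer to $\mathrm ds$ over one period. The tangent angle
$\phi$ and the unit normal $\nu$ are defined by
\[
 \gamma_s=y(\cos\phi,\sin\phi),\qquad \nu=y(-\sin\phi,\cos\phi).
\]
The geodesic curvature is then determined by
\begin{equation}\label{eq:angle}
 \phi_s=\kappa-\cos\phi .
\end{equation}
The surface $F_\gamma$ has metric $y^2(\mathrm ds^2+\mathrm d\vartheta^2)$
and principal curvatures $\phi_s/y$ and $-\cos\phi/y$. Since
$\kappa^2-(\kappa-2\cos\phi)^2=4(\sin\phi)_s$, we obtain
\begin{equation}\label{eq:energy}
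 |A^0|^2=\frac{\kappa^2}{2y^2},\qquad
 \Will(F_\gamma)=\frac\pi2E(\gamma),\qquad E(\gamma):=\int\kappa^2\dd s .
\end{equation}
Under a normal motion $\partial_t\gamma=V\nu$,
\begin{equation}\label{eq:variation}
 \partial_t\,\mathrm ds=-\kappa V\dd s,\qquad
 \partial_t\kappa=V_{ss}+(\kappa^2-1)V,\qquad
 \partial_t(\kappa\dd s)=(V_{ss}-V)\dd s .
\end{equation}
Hence $E'=\int GV$ with $G=2\kappa_{ss}+\kappa^3-2\kappa$. The Euclidean
normal speed is $yV$, so the scalar Willmore gradient is $G/(4y^3)$.

The immersion \eqref{eq:revolution} is equivariant under rotations in
$\vartheta$ and under $\vartheta\mapsto-\vartheta$. By uniqueness
\cite{JakobShortTime} the solution of \eqref{eq:miwf} has the same
symmetries. It therefore keeps the form \eqref{eq:revolution}, with $y>0$
because it is an immersion. Its profile satisfies $\kappa>0$ and the
\emph{reduced equation}
\begin{equation}\label{eq:flow}
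 \partial_t\gamma=V\nu,\qquad
 V=-\frac{2\kappa_{ss}+\kappa^3-2\kappa}{\kappa^4}.
\end{equation}
From now on every profile has $\kappa>0$. We write
\[
 v=\frac1\kappa,\qquad f=\frac G{\kappa^2},\qquad D=\int f^2\dd s .
\]
Then $V=-v^2f$ and $E'=-D$. In particular $\int D\dd t\leq E_0:=E(\gamma_0)$.

\begin{lemma}[The tangent angle]\label{lem:angle}
Let $\gamma$ be a profile with turning number $n$.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item Every solution of \eqref{eq:angle} is the tangent angle of an
 isometric copy of $\gamma$ and satisfies $\phi(s+L)=\phi(s)+2\pi n$.
 \item One has $n\geq1$, $\max\kappa\geq1$, and $2\pi\leq L+\sqrt{EL}$.
 \item The curve is embedded if and only if $n=1$. In that case each
 geodesic contains $\gamma(s)$ for at most two values of $s$ modulo $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Hyperbolic rotations about $\gamma(0)$ produce every initial angle. They
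preserve the turning number by continuity, which gives (i).

Since $\kappa>0$, the levels $\pi/2+\pi\Z$ are crossed only upwards. One of
them is met at a critical point of $x$, so $n\geq1$. If $\kappa<1$
everywhere, the levels $2\pi\Z$ could be crossed only downwards, which is
impossible. Integration of \eqref{eq:angle} gives the last inequality in (ii).

If $n=1$, then $x$ has exactly two critical points, so each vertical line is
met at most twice. An orientation-preserving isometry makes any given
geodesic vertical. This proves the assertion on geodesics, which in turn
excludes double points. The converse is Hopf's Umlaufsatz.
\end{proof}

By (ii), $L$ is bounded below along the flow in terms of $E_0$.

\subsection{Stationary profiles}

A profile with $G=0$ is called \emph{elastic}. We use the classification of
Langer and Singer \cite{LangerSinger}; see also \cite{MuellerSpener}. A
closed elastic curve in $\HH^2$ with $\kappa>0$ either covers a circle with
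$\kappa=\sqrt2$, or has curvature
\[
 \kappa=\kappa_0\operatorname{dn}(\kappa_0s/2,p),\qquad
 \kappa_0^2=\frac4{2-p^2},\qquad 0<p<1 .
\]
In the second case, let it close after $k$ periods of $\kappa$ and $n$
circuits about the centre of the rotational Killing field that extends
$\kappa^2\gamma_s+2\kappa_s\nu$. Then $1/2<n/k<1/\sqrt2$, and $(n,k)$
determines the curve up to isometry. The Killing field has a positive
tangential component, so $n$ is the turning number.

\begin{lemma}[Elastic profiles]\label{lem:elastic}
An elastic profile with $n=1$ is a circle with $\kappa=\sqrt2$, and it
generates a M\"obius image of the Clifford torus. For each $n\geq2$ there
are finitely many elastic profiles up to isometry, and all of them satisfy
$E>8(n+1)$.
\end{lemma}

\begin{proof}
The condition $\sqrt2\,n<k<2n$ has no solution for $n=1$. For $n\geq2$ it
has finitely many, all with $k\geq n+1$. One period carries the energy
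$8\mathsf E(p)/\sqrt{2-p^2}$, where $\mathsf E$ is the complete elliptic
integral of the second kind. This exceeds $8$, because $\mathsf E(p)$ is the
length of a quarter ellipse with chord $\sqrt{2-p^2}$. Finally, the $n$-fold
circle has $E=4\pi n>8(n+1)$ for $n\geq2$.
\end{proof}

\section{Dissipation and length estimates}\label{sec:length}

\begin{lemma}[Harnack inequalities for the curvature]\label{lem:harnack}
For every profile there is a function $\rho\geq0$ with
\begin{equation}\label{eq:gradient}
 |v_s|\leq v+\rho,\qquad \|\rho\|_2\leq\tfrac14\sqrt D .
\end{equation}
Consequently, for all $s,s'\in\R$,
\begin{equation}\label{eq:harnack}
 v(s)\leq e^{|s-s'|}\bigl(v(s')+\sqrt D\bigr),\qquad
 \kappa(s)\leq e^{\sqrt{ED}}\,e^{|s-s'|}\kappa(s').
\end{equation}
\end{lemma}

\begin{proof}
The function $q=\kappa_s/\kappa=-v_s/v$ satisfies
\[
 q_s+q^2-1=\tfrac12\kappa f-\tfrac12\kappa^2 .
\]
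Let $\Psi$ be the odd primitive of $(q^2-1)_+$. Multiply by $v^2\Psi'(q)$
and integrate. Since $\int v^2\Psi(q)_s=2\int v^2q\Psi(q)\geq0$, this gives
\[
 \int v^2(q^2-1)_+^2\leq\frac12\int fv\,(q^2-1)_+ .
\]
Thus $\rho=\frac12v(q^2-1)_+$ has the stated norm, and
$|q|\leq1+\frac12(q^2-1)_+$ proves \eqref{eq:gradient}. Gronwall's lemma
along the shorter arc gives the first inequality in \eqref{eq:harnack}. The
second follows from $|(\log\kappa)_s|\leq1+\kappa\rho$.
\end{proof}

The derivative $L'=\int vf$ is not controlled where $\kappa$ is small. A
bounded correction removes its principal part.

\begin{proposition}[Dissipation controls the conformal class]\label{prop:length}
There is $C_1=C_1(E_0)$ such that every solution of \eqref{eq:flow} satisfies
\begin{equation}\label{eq:length}
 |L(t_2)-L(t_1)|\leq C_1\Bigl(1+\int_{t_1}^{t_2}\sqrt D\dd t\Bigr)
 \qquad(t_1\leq t_2).
\end{equation}
In particular $L(t)\leq L(0)+C_1(1+\sqrt{E_0t})$.
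\end{proposition}

\begin{proof}
Let $g(s)=\frac12\int_\R e^{-|r|}\kappa(s+r)\dd r$. Then $g-g_{ss}=\kappa$
and $|g_s|\leq g$. Put
\[
 K=\int\bigl(\kappa g-\tfrac12g_s^2-\tfrac12g^2\bigr)
  =\frac12\int\kappa g\in[0,E_0/2].
\]
The terms containing $\partial_tg$ cancel in the derivative of the first
expression. By \eqref{eq:variation},
\[
 K'=\int g(V_{ss}-V)+\frac12\int\kappa V(g^2-g_s^2)
   =L'-\frac12\int fv\,(g^2-g_s^2).
\]
Hence $|(L-K)'|\leq\sqrt D\,\|vg^2\|_2$. Cauchy--Schwarz gives
$g(s)^2\leq\int_\R e^{-3|r|/2}\kappa(s+r)^2\dd r$. Therefore, by
\eqref{eq:harnack},
\[
 v(s)g(s)^2\leq\int_\R e^{-|r|/2}\bigl(\kappa+\sqrt D\,\kappa^2\bigr)(s+r)\dd r .
\]
Since $L$ is bounded below, the $L$-periodization of $e^{-|r|/2}$ is bounded
in $L^1$ and $L^2$. Young's convolution inequality yields
$\|vg^2\|_2\leq C(1+\sqrt D)$. Thus $|(L-K)'|\leq C(\sqrt D+D)$, and
integration in time proves \eqref{eq:length}.
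\end{proof}

\section{A coercive estimate for the reciprocal curvature}\label{sec:coercive}

In terms of $v$, equations \eqref{eq:flow} and \eqref{eq:variation} read
\begin{equation}\label{eq:v}
 V=2v^2v_{ss}-4vv_s^2+2v^3-v,\qquad
 \partial_tv=-v^2V_{ss}+(v^2-1)V .
\end{equation}
Define $N\geq1$ and $R\geq0$ by
\[
 N^2=1+\int v_s^2,\qquad
 R^2=\int\bigl(v^4v_{sss}^2+2v^2v_s^2v_{ss}^2\bigr).
\]
The first estimate below is of the type introduced by Bernis \cite{Bernis}.

\begin{proposition}[Coercivity]\label{prop:coercive}
With a universal constant $C$, every profile satisfies
\begin{equation}\label{eq:bernis}
 \int\bigl(v_s^6+|vv_{ss}|^3\bigr)\leq CR^2,
\end{equation}
and every solution of \eqref{eq:flow} satisfies
\begin{equation}\label{eq:coercive}
 NN'+R^2\leq C\int(1+v^6).
\end{equation}
\end{proposition}

\begin{proof}
Set $X=(v^2v_{ss})_s$, $Y=vv_sv_{ss}$, and $Z=v_s^3$, so that
$X-2Y=v^2v_{sss}$. Integration by parts gives
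\[
 \int Z^2=-5\int YZ,\qquad \int XZ=-3\int Y^2,
\]
and
\[
 \int|vv_{ss}|^3=-\int v_s\bigl(v^3|v_{ss}|v_{ss}\bigr)_s
 \leq3\|Y\|_2^2+2\|Y\|_2\|v^2v_{sss}\|_2 .
\]
The first and third relations prove \eqref{eq:bernis}. The second gives the
key identity
\begin{equation}\label{eq:squares}
 \int X(X-4Y-2Z)=\int\bigl((X-2Y)^2+2Y^2\bigr)=R^2 .
\end{equation}
By \eqref{eq:v},
\begin{equation}\label{eq:Vs}
 V_s=2(X-4Y-2Z)+(6v^2-1)v_s,\qquad
 \kappa V=2vv_{ss}-4v_s^2+2v^2-1 .
\end{equation}
Using \eqref{eq:variation}, \eqref{eq:v}, and \eqref{eq:squares}, we find
\begin{align*}
 NN'&=-\int v_{ss}\,\partial_tv+\frac12\int\kappa Vv_s^2\\
 &=-2R^2-\int(6v^2-1)v_sX-\int(v^2-1)(vv_{ss})\,\kappa V
   +\frac12\int\kappa Vv_s^2 .
\end{align*}
Let $B=\int(1+v^6)$. Then $\|\kappa V\|_3\leq C(R^{2/3}+B^{1/3})$. By
H\"older's inequality and \eqref{eq:bernis}, the last three integrals are
bounded by $C(R^{4/3}B^{1/3}+R^{2/3}B^{2/3})\leq R^2+CB$.
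\end{proof}

Since $\min v\leq1$, on any time interval where $L$ is bounded we have
\begin{equation}\label{eq:doubling}
 \|v\|_\infty\leq CN,\qquad N'\leq CN^5 .
\end{equation}

\begin{lemma}[Higher regularity]\label{lem:regularity}
Let $\gamma_t$ solve \eqref{eq:flow} on $[0,T)$, $T\leq\infty$, with $L$ and
$N$ bounded. Then $v$, $\kappa$, and each $\partial_s^m\kappa$ are uniformly
bounded. If moreover $\int_0^T\|\partial_s^mV\|_\infty\dd t<\infty$ for all
$m$, as is automatic for $T<\infty$, then $\gamma_t$ converges smoothly to a
profile with $\kappa>0$ as $t\uparrow T$.
\end{lemma}

\begin{proof}
The oscillation of $\log\kappa$ is at most $\int\kappa|v_s|\leq N\sqrt{E_0}$.
Since $\max\kappa\geq1$ and $\min\kappa\leq\sqrt{E_0/L}$, the curvature stays
in a compact subset of $(0,\infty)$. Hence $\|\kappa_s\|_2$ is bounded.

We now interpolate as in \cite{DKS}. For $m\geq2$, use \eqref{eq:variation},
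the commutator $[\partial_t,\partial_s]=\kappa V\partial_s$, and two
integrations by parts in the leading term. They show that
\[
 \frac12\ddt\int(\partial_s^m\kappa)^2+2\int\kappa^{-4}(\partial_s^{m+2}\kappa)^2
\]
is a finite sum of terms $\int c(\kappa)\prod_{i=1}^r\partial_s^{m_i}\kappa$.
Here $c$ is smooth on $(0,\infty)$, $r\geq2$, $1\leq m_i\leq m+2$, and at
most one factor has order $m+2$. The total order $M=\sum m_i$ satisfies
either $M\leq2m+2$, or $M=2m+4$ and $r\geq3$. The Gagliardo--Nirenberg
inequalities between $\|\kappa_s\|_2$ and $\|\partial_s^{m+2}\kappa\|_2$
bound such a term by $C\|\partial_s^{m+2}\kappa\|_2^\sigma$, where
\[
 \sigma=\frac{M-r/2-1}{m+1}<2 .
\]
Young's and Wirtinger's inequalities give
$\ddt\|\partial_s^m\kappa\|_2^2+\|\partial_s^m\kappa\|_2^2\leq C_m$. This
proves the first assertion.

Under the integrability hypothesis, $\gamma_t$ stays in a compact subset of
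$\HH^2$. The equation $\partial_t\log|\partial_u\gamma|=-\kappa V$ bounds the
hyperbolic speed from both sides and, inductively, all its derivatives in
the parameter $u$. Thus $\partial_t\gamma$ is integrable in time in every
$C^m$ norm.
\end{proof}

\section{Proof of the global existence theorem}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
The length bound is contained in Proposition~\ref{prop:length}. Suppose that
the maximal time $T$ is finite. The positive constants $c,C$ below may depend
on the trajectory, but not on $t$.

The length stays between two positive constants. By
Lemma~\ref{lem:regularity} and short-time existence, $N$ is unbounded. Since
$(N^{-4})'\geq-C$ by \eqref{eq:doubling}, it follows that
$N^{-4}\leq C(T-t)$. Also $N^3\leq C(1+R)$ by \eqref{eq:bernis}. Thus
$N\to\infty$ and $R\to\infty$. For $t$ close to $T$, \eqref{eq:bernis},
\eqref{eq:Vs}, and \eqref{eq:doubling} give
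\begin{equation}\label{eq:Rbounds}
 N^3+\|V\|_{W^{1,2}}+\|v^3\|_{W^{2,2}}\leq CR,\qquad
 \|\kappa V\|_3\leq CR^{2/3}.
\end{equation}
Moreover, $\|v\|_\infty\leq C(1+\sqrt D)$ by \eqref{eq:harnack}, so that
\begin{equation}\label{eq:L1}
 \int_0^T\|\kappa V\|_1\dd t=\int_0^T\|vf\|_1\dd t
 \leq C\int_0^T(1+D)\dd t<\infty .
\end{equation}
In particular $L$ has a limit $L_T>0$.

\smallskip\noindent\emph{Step 1: the distance from the axis.}
The function $\psi=1/y$ satisfies
\[
 \psi_s=-\psi\sin\phi,\qquad \psi_{ss}=\psi-\kappa\psi\cos\phi,\qquad
 \partial_t\psi=-\psi V\cos\phi .
\]
For $P=\int(\psi^2+\psi_s^2)$ this gives
\[
 P'=2\int(\psi-\psi_{ss})\,\partial_t\psi+\int\kappa V(\psi_s^2-\psi^2)
   =-3\int\kappa V\psi^2\cos^2\phi .
\]
Since $\max\psi\leq e^L\min\psi$, the quantity $P$ is comparable to
$\max\psi^2$. By \eqref{eq:L1}, $\log P$ is bounded. Hence
$c\leq\psi\leq C$ on $[0,T)$.

\smallskip\noindent\emph{Step 2: a weighted area.}
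By Step 1, the integral $\mathcal A=\oint_\gamma y^{-6}\dd x=\int\psi^5\cos\phi$
is bounded. Its derivative is $\mathcal A'=-6\int\psi^5V$. With $z=\psi v$
we have
\[
 \psi^5V=-2z^4\psi(\kappa_{ss}-\kappa)-\psi^5v,\qquad
 \psi(\kappa_{ss}-\kappa)=-\Bigl(\frac{\psi^2z_s}{z^2}\Bigr)_s-\kappa^2\psi\cos\phi .
\]
Integration by parts yields
\begin{equation}\label{eq:area}
 \int\psi^5V=-8\int\psi^2zz_s^2+\int\psi^5(2v^2\cos\phi-v).
\end{equation}
As $\min z\leq C$, integration of $(z^{3/2})_s$ gives
$\|v\|_\infty^3\leq C(1+\int zz_s^2)$. The last integral in \eqref{eq:area}
is at most $C\|v\|_\infty^2$. Therefore
$\mathcal A'\geq c\|v\|_\infty^3-C$.

Dividing \eqref{eq:coercive} by $N^3$ and using \eqref{eq:doubling} and
\eqref{eq:Rbounds}, we get
\[
 cR\leq(1/N)'+C\bigl(1+\|v\|_\infty^3\bigr).
\]
Since $R\to\infty$, additive constants can be absorbed. Hence
$cR\leq(1/N)'+C\mathcal A'$ near $T$. Integrate this inequality, recalling
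that $\mathcal A$ is bounded and that $0<1/N\to0$. We obtain
\begin{equation}\label{eq:outward}
 \Lambda(t):=\int_t^TR\dd\tau<\infty,\qquad
 \int_t^T\!\!\int\psi^5V\dd s\dd\tau\leq-c\,\Lambda(t).
\end{equation}

\smallskip\noindent\emph{Step 3: the averaged velocity.}
Measure $s$ from a fixed material point, and use the coordinate
$\xi=L_Ts/L(t)$ on $\mathcal C=\R/L_T\Z$. At a material point,
$|\partial_t\xi|\leq C\|\kappa V\|_1\leq CR^{2/3}$. At fixed $\xi$ we
therefore have $|\partial_t\psi|\leq CR$, so $\psi$ converges uniformly on
$\mathcal C$ to a positive function $\psi_T$. For
$\omega\in C^\infty(\mathcal C)$, \eqref{eq:variation} and
\eqref{eq:Rbounds} give
\begin{equation}\label{eq:weak}
\begin{aligned}
 \ddt\int\omega\kappa\dd s
 &=\int V(\omega_{ss}-\omega)\dd s+\int\kappa\,\omega'\,\partial_t\xi\dd s\\
 &=\int_{\mathcal C}V(\omega''-\omega)\dd\xi+o(R)\qquad(t\uparrow T).
\end{aligned}
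\end{equation}
The right-hand side is integrable in time, so $\int\omega\kappa\dd s$ has a
limit at $T$. Define
\[
 \overline V_t(\xi)=\frac1{\Lambda(t)}\int_t^TV(\tau,\xi)\dd\tau,\qquad
 w_t(\xi)=\frac1{\Lambda(t)}\int_t^Tv(\tau,\xi)^3\dd\tau .
\]
By \eqref{eq:Rbounds}, these families are bounded in $W^{1,2}(\mathcal C)$
and $W^{2,2}(\mathcal C)$, respectively. Along a sequence $t_j\uparrow T$ we
have $\overline V_{t_j}\to\overline V$ in $C^0$ and $w_{t_j}\to w\geq0$ in
$C^1$. By \eqref{eq:outward}, $\int_{\mathcal C}\psi_T^5\overline V\dd\xi<0$.
Hence $\overline V$ has a negative minimum at some point $\xi_0$.

\smallskip\noindent\emph{Step 4: $w(\xi_0)>0$.}
Let $J$ be the interval of length $\delta$ centred at $\xi_0$. By
\eqref{eq:Rbounds}, $\int_J|\kappa V|^{3/2}\dd\xi\leq C\delta^{1/2}R$. Apply
H\"older's inequality on $(t_j,T)\times J$, with exponents $3$ and $3/2$, to
the product $|V|=v\,|\kappa V|$. In the limit,
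\[
 \int_J|\overline V|\dd\xi\leq C\Bigl(\delta\int_Jw\dd\xi\Bigr)^{1/3}.
\]
If $w(\xi_0)=0$, then $w'(\xi_0)=0$ and $\int_Jw\dd\xi=o(\delta^2)$. The
right-hand side would be $o(\delta)$, contrary to $\overline V(\xi_0)<0$.

\smallskip\noindent\emph{Step 5: the maximum principle.}
By the definition of $w_{t_j}$, for large $j$ there is $\tau_j\in(t_j,T)$
with $v(\tau_j,\xi_0)^3\geq\frac12w(\xi_0)R(\tau_j)$. By \eqref{eq:Rbounds},
$v^3$ has Lipschitz constant at most $CR$. There is thus an open interval
$J_0\ni\xi_0$, independent of $j$, on which
\[
 v(\tau_j,\cdot)^3\geq\tfrac14w(\xi_0)R(\tau_j)\longrightarrow\infty .
\]
Let $\omega\geq0$ be supported in $J_0$. The limit of $\int\omega\kappa\dd s$
at $T$ can be computed along $\tau_j$, and so it is zero. Integrating
\eqref{eq:weak} over $(t_j,T)$ and using $\kappa>0$ gives
\[
 \int_{\mathcal C}\overline V_{t_j}(\omega''-\omega)\dd\xi
 =-\frac1{\Lambda(t_j)}\int\omega\kappa\dd s\Big|_{t=t_j}+o(1)\leq o(1).
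\]
Hence $\overline V''\leq\overline V$ on $J_0$ in the sense of distributions.
Since $\overline V(\xi_0)<0$, the function $\overline V$ is strictly concave
near $\xi_0$ and cannot have a minimum there. This contradiction proves
$T=\infty$.
\end{proof}

\section{Long profiles of small dissipation}\label{sec:long}

The only obstruction to convergence will be unbounded length. The next
proposition describes that regime. Its last assertion is a gradient
inequality at the boundary of moduli space.

\begin{proposition}[Quantization and a one-sided energy bound]\label{prop:long}
Let $\gamma_j$ be profiles with turning number $n$ and bounded energy, such
that $D(\gamma_j)\to0$ and $L(\gamma_j)\to\infty$. Along a subsequence,
$E(\gamma_j)\to8k$ for an integer $k\geq n+1$. If $n=1$, then along this
subsequence
\begin{equation}\label{eq:onesided}
 E(\gamma_j)\leq8k+C\,D(\gamma_j)\qquad\text{for all large }j .
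\end{equation}
\end{proposition}

In this section we suppress the index $j$ and take it large. Constants are
independent of $j$. The model curve is the catenary $(s,\cosh s)$, whose
curvature and tangent angle are
\[
 Q(s)=2\sech s,\qquad \phi_0(s)=\arcsin(\tanh s).
\]
Its energy is $\int_\R Q^2=8$.

\subsection{Decomposition into catenaries}

\begin{lemma}[Curvature expansion]\label{lem:decomposition}
Along a subsequence there are a fixed $k\geq1$ and points $s_i$, $i\in\Z$,
with $s_{i+k}=s_i+L$ and $\ell_i:=s_{i+1}-s_i\to\infty$, for which the
following holds. Put
\[
 \ell=\min_i\ell_i,\quad d(s)=\min_i|s-s_i|,\quad Q_i=Q(\cdot-s_i),\quad
 S=\sum_{i\in\Z}Q_i,\quad \mu=\sqrt D+e^{-\ell}.
\]
Then $\kappa\leq Ce^{-d}$, and $\eta:=\kappa-S$ satisfies
$|\eta|\leq C\mu e^{-d/2}$.
\end{lemma}

\begin{proof}
The energy bound and \eqref{eq:harnack} bound $\kappa$ uniformly. Moreover
\begin{equation}\label{eq:ode}
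 \kappa-\kappa_{ss}=\tfrac12\kappa^2(\kappa-f),\qquad \|f\|_2\to0 .
\end{equation}
Hence any sequence of translates of $\kappa$ subconverges in
$C^1_{\mathrm{loc}}$ to a nonnegative solution $u\in L^2(\R)$ of
$u''=u-u^3/2$. The first integral $u'^2-u^2+u^4/4$ must vanish, so $u$ is
zero or a translate of $Q$.

The set $\{\kappa\geq1\}$ is nonempty, and $Q$ crosses the level $1$
transversally. Consequently the components of this set are intervals whose
lengths tend to $2\operatorname{arcosh}2$ and whose mutual distances tend to
infinity. Their number per period is bounded by the energy, and we may take
it to be a constant $k$. Choose a maximum point $s_i$ of $\kappa$ in each
component, periodically in $i$. Then $\kappa(s_i+\cdot)\to Q$ in
$C^1_{\mathrm{loc}}$. By the same compactness, for every $\varepsilon>0$
there is $r$ such that $\kappa\leq\varepsilon$ on $\{d\geq r\}$ for large $j$.

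The periodic Green function of $1-\partial_s^2$ is at most $Ce^{-|s-s'|}$ for
$|s-s'|\leq L/2$. Since $d$ is $1$-Lipschitz, every $L$-periodic $u$ and
$0<\alpha\leq1$ satisfy
\begin{equation}\label{eq:green}
 e^{\alpha d(s)}|u(s)|\leq C\int_{s-L/2}^{s+L/2}
 e^{-(1-\alpha)|s-s'|}\bigl(e^{\alpha d}|u-u_{ss}|\bigr)(s')\dd s' .
\end{equation}
Apply this to \eqref{eq:ode} with $\alpha=3/4$. As $\|\kappa-f\|_2\leq C$,
splitting the integral at $d=r$ gives
\[
 \max e^{3d/4}\kappa\leq C(r)+C\varepsilon\max e^{3d/4}\kappa .
\]
For small $\varepsilon$ we get $\kappa\leq Ce^{-3d/4}$. Now $\alpha=1$ gives
$e^d\kappa\leq C\int e^{-d/2}|\kappa-f|\leq C$.

We have $S\leq Ce^{-d}$, and the terms of $S$ other than the nearest one sum
to at most $Ce^{d-\ell}$. Thus $0\leq S^3-\sum Q_i^3\leq Ce^{-\ell-d}$, and
\[
 \eta-\eta_{ss}=\tfrac12(\kappa^2+\kappa S+S^2)\eta
 +O\bigl(e^{-2d}|f|+e^{-\ell-d}\bigr).
\]
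By \eqref{eq:green},
\begin{equation}\label{eq:M}
 M:=\max e^{d/2}|\eta|\leq C\int e^{-3d/2}|\eta|+C\mu .
\end{equation}
Suppose that $M/\mu\to\infty$ along a subsequence. Then each
$\eta(s_i+\cdot)/M$ subconverges in $C^1_{\mathrm{loc}}$ to a decaying
solution of $u''-u+\frac32Q^2u=0$, that is, to a multiple of $Q'$. Since
$\kappa_s(s_i)=0$, we have $\eta_s(s_i)=O(e^{-\ell})$, so $u'(0)=0$. As
$Q''(0)\neq0$, this forces $u=0$. Dividing \eqref{eq:M} by $M$ and using
dominated convergence gives $1\leq o(1)$. Hence $M\leq C\mu$.
\end{proof}

\subsection{The constraint imposed by embeddedness}

The energy of $S+\eta$ contains a term linear in $\eta$, which may have size
$\sqrt D$. For embedded profiles this term has a favourable sign up to a
small error. Otherwise the two ends of a catenary would bend towards each
other and cross.

\begin{lemma}[Noncrossing inequality]\label{lem:noncrossing}
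If $n=1$ and $b=2\ell/3$, then for every $i$,
\[
 \int_{s_i-b}^{s_i+b}Q_i(\kappa-Q_i)\dd s\leq C(D+e^{-\ell}).
\]
\end{lemma}

\begin{proof}
Assume $s_i=0$ and put $\zeta=\kappa-Q$. On $[-b,b]$,
Lemma~\ref{lem:decomposition} gives
\[
 0<\kappa\leq C(e^{-|s|}+e^{|s|-\ell}),\qquad
 |\zeta|\leq C(\mu+e^{|s|-\ell}).
\]
Let $\phi_\pm$ solve \eqref{eq:angle} with $\phi_\pm(\pm b)=\pm\pi/2$. We
first show that
\begin{equation}\label{eq:delta}
 2\delta:=\phi_-(0)-\phi_+(0)=\frac12\int_{-b}^bQ\zeta\dd s+O(D+e^{-\ell}).
\end{equation}

The function $\beta=\pi/2-\phi_+$ solves $\beta_s=\sin\beta-\kappa$ with
$\beta(b)=0$. Fix $r$, independent of $j$, such that $\kappa<1/2$ on $[r,b]$.
Solving backwards, $\beta$ remains in $[0,\pi/6]$ on this interval. Also
$\int_r^b\sin\beta\leq\int_r^b\kappa\leq C$, so
$\int_r^b(1-\sin\beta/\beta)\leq C$. Variation of constants gives
$\beta(s)\leq C\int_s^be^{s-\sigma}\kappa(\sigma)\dd\sigma$ on $[r,b]$. Since
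$\beta_s$ is bounded on $[0,r]$, we conclude that
\begin{equation}\label{eq:beta}
 |\beta(s)|\leq C\bigl(e^{-s}+(b-s)e^{s-\ell}\bigr)\qquad(0\leq s\leq b).
\end{equation}
Thus both $\phi_+$ and $\phi_0$ lie within $m(s)=C(e^{-s}+\ell e^{s-\ell})$
of $\pi/2$, and $\int_0^bm\leq C$. Their difference $\chi=\phi_+-\phi_0$
satisfies
\[
 \chi_s=\zeta+a\chi,\qquad a=\int_0^1\sin(\phi_0+\tau\chi)\dd\tau,
\]
where $|1-a|\leq m$ and $|a-\tanh s|\leq m|\chi|$. Hence
\begin{equation}\label{eq:chi}
 \chi(s)=\chi(b)\,e^{-\int_s^ba}
 -\int_s^b\zeta(\sigma)\,e^{-\int_s^\sigma a}\dd\sigma,
 \qquad \chi(b)=O(e^{-b}).
\end{equation}
This gives $|\chi|\leq C(\mu+\ell e^{s-\ell})$, and then
$\int_0^b|a-\tanh s|\dd s\leq C\mu_1$ with $\mu_1=\mu+\ell^2e^{-2\ell/3}$.
Therefore $e^{-\int_0^\sigma a}=\frac12Q(\sigma)(1+O(\mu_1))$. We also have
$\int_0^bQ|\zeta|\leq C\mu_1$ and $\mu_1^2+e^{-2b}\leq C(D+e^{-\ell})$. So
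\eqref{eq:chi} at $s=0$ reads
\[
 \phi_+(0)=-\frac12\int_0^bQ\zeta\dd s+O(D+e^{-\ell}).
\]
The symmetry $(s,\phi)\mapsto(-s,-\phi)$ gives the corresponding formula for
$\phi_-(0)$. This proves \eqref{eq:delta} and shows that $\phi_\pm(0)\to0$.

It remains to prove $\delta\leq Ce^{-\ell}$. Suppose instead that
$\delta e^\ell\to+\infty$ along a subsequence. Let $\Gamma$ be the geodesic
through $\gamma(0)$ that makes the angle
$\frac\pi2-\frac12(\phi_+(0)+\phi_-(0))$ with $\gamma_s(0)$, and let
$\varrho(s)=\cosh\operatorname{dist}(\gamma(s),\gamma(0))$.

Apply an isometry so that $\gamma(0)=(0,1)$ and the tangent angle is
$\phi_+$. Then $\Gamma$ leaves $(0,1)$ at the angle $\pi/2-\delta$, so it is
the zero set of
\[
 h(x,y)=2x\cos\delta-(x^2+y^2-1)\sin\delta .
\]
The equations $y_s=y\cos\beta$ and $x_s=y\sin\beta$, together with
\eqref{eq:beta}, give
\[
 ce^s\leq y\leq e^s,\qquad |x|\leq C\bigl(s+(1+b-s)e^{2s-\ell}\bigr)
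 \qquad(0\leq s\leq b).
\]
Hence $h(\gamma(b))\leq(Ce^{-\ell}-c\delta)e^{2b}<0$. On the other hand,
$\gamma$ converges locally to the catenary, so $h\circ\gamma\to2s$ locally
uniformly. There is therefore $\sigma_+\in(0,b)$ with
$\gamma(\sigma_+)\in\Gamma$ and $\sigma_+\to\infty$. At $\sigma_+$ we have
$y\to\infty$, $x=o(y)$, and $\beta\to0$. Since $\varrho=(x^2+y^2+1)/(2y)$,
\[
 \varrho_s(\sigma_+)=x\sin\beta+\frac{y^2-x^2-1}{2y}\cos\beta>0 .
\]
The definitions of $\Gamma$ and $\delta$ are unchanged if the curve is
reflected and its parameter reversed. The same argument with $\phi_-$ thus
gives $\sigma_-\in(-b,0)$ with $\gamma(\sigma_-)\in\Gamma$ and
$\varrho_s(\sigma_-)<0$. Since $\varrho_s(0)=0$, the parameters
$\sigma_-,0,\sigma_+$ are distinct modulo $L$. This contradicts
Lemma~\ref{lem:angle}(iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:long}]
Lemma~\ref{lem:decomposition} gives $E\to8k$.

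To bound the turning number, consider the solution
\[
 \phi_1(s)=\pi+\phi_0(s)+2\arctan(s\sech s)
\]
of $\phi_s=Q-\cos\phi$. It is the tangent angle of the image of the catenary
under $x+iy\mapsto-1/(x+iy)$. It takes values in $(0,2\pi)$, and
$\phi_1(0)=\pi$. By continuous dependence, the solution $\phi$ of
\eqref{eq:angle} with $\phi(s_i)=\pi$ is less than $2\pi$ at $s_i+2$. It
stays below $2\pi$ up to $s_{i+1}-2$, because $\kappa<1$ there. The solution
with value $3\pi$ at $s_{i+1}$ is close to a translate of $\phi_1+2\pi$, so
it exceeds $2\pi$ at $s_{i+1}-2$. Hence $\phi(s_{i+1})<3\pi$. Iterating and
comparing solutions, we get $\phi(s_i+L)<\pi+2\pi k$. By
Lemma~\ref{lem:angle}(i), $n<k$.

Now let $n=1$, and put $I_i=[s_i-b,s_i+b]$ and $S_i=S-Q_i$. Unfolding the
periodic sum gives
\[
 E-8k=\sum_{i=1}^k\int_\R Q_i(S_i+2\eta)\dd s+O(\mu^2).
\]
The integral of $Q_i|\eta|$ outside $I_i$ is
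$O(\mu e^{-b})=O(D+e^{-\ell})$. On $I_i$ write $\eta=(\kappa-Q_i)-S_i$.
Lemma~\ref{lem:noncrossing} yields
\[
 E-8k\leq\sum_{i=1}^k\Bigl(\int_\R Q_iS_i-2\int_{I_i}Q_iS_i\Bigr)+C(D+e^{-\ell}).
\]
Since $Q(s)=4e^{-|s|}(1+O(e^{-2|s|}))$, for $\lambda\geq\ell$ we have
\[
 \int_\R Q\,Q(\cdot\pm\lambda)=(16\lambda+O(1))e^{-\lambda},\qquad
 \int_{-b}^bQ\,Q(\cdot\pm\lambda)=(16b+O(1))e^{-\lambda}.
\]
Nonadjacent centres contribute $O(\ell e^{-2\ell})$ in total. Using
$(\ell_i-\ell)e^{-\ell_i}\leq e^{-\ell}$, we conclude that
\[
 E-8k\leq32\sum_{i=1}^k\bigl(\ell_i-\tfrac43\ell\bigr)e^{-\ell_i}+C(D+e^{-\ell})
 \leq CD+\bigl(C-\tfrac{32}3\ell\bigr)e^{-\ell}.
\]
As $\ell\to\infty$, this proves \eqref{eq:onesided}.
\end{proof}

\section{Full convergence}\label{sec:convergence}

Let $\gamma_t$ be a solution of \eqref{eq:flow}, now known to be global.
Write $E_\infty=\lim_{t\to\infty}E(\gamma_t)$ and
$\Delta(t)=E(\gamma_t)-E_\infty$.

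\begin{lemma}[Gradient inequality along the trajectory]\label{lem:LS}
Let $L_1\in(0,\infty]$, where $L_1=\infty$ is allowed only if $n=1$. There
are $\theta\in(0,\frac12)$ and $t_1<\infty$ such that
\[
 \Delta(t)^{1-\theta}\leq\sqrt{D(t)}
 \qquad\text{whenever }t\geq t_1\text{ and }L(t)\leq L_1 .
\]
\end{lemma}

\begin{proof}
Otherwise there are $t_j\to\infty$ with $L(t_j)\leq L_1$ and
$\sqrt{D(t_j)}<\Delta(t_j)^{1-1/j}$. Then $0<\Delta(t_j)\to0$ and
$D(t_j)\to0$. For a contradiction it suffices to find $\theta'>0$ such that,
along a subsequence,
\begin{equation}\label{eq:LS}
 \Delta(t_j)^{1-\theta'}\leq C\sqrt{D(t_j)} .
\end{equation}
If $L(t_j)$ is unbounded, then $n=1$, and Proposition~\ref{prop:long} gives
\eqref{eq:LS} with $\theta'=1/2$.

If $L(t_j)$ is bounded, Lemma~\ref{lem:harnack} bounds $N(t_j)$. As in
Lemma~\ref{lem:regularity}, the curvatures are then bounded in $W^{1,2}$ and
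bounded away from zero, and $\|G\|_2\leq C\sqrt D\to0$. After isometries and
constant-speed reparametrization, a subsequence converges in $C^2$ to a
smooth elastic profile of energy $E_\infty$. Its members are normal graphs
over the parameter circle of the limit, with heights $u_j\to0$ in $C^2$.

We argue as for spherical curves in \cite{AhmedouJakob}. In Fermi
coordinates the energy of the graph of $u$ has the form
$\mathcal E(u)=\int(e_2u''^2+e_1u''+e_0)$, where the coefficients are smooth
in the base point and uniformly analytic in $(u,u')$, and $e_2=1$ at
$u=u'=0$. Thus $\mathcal E$ is analytic near zero in $W^{2,2}$. Its Hessian
$W^{2,2}\to W^{-2,2}$ is a compact perturbation of $2(\partial_s^4+1)$, hence
Fredholm of index zero. Under these hypotheses the \L ojasiewicz--Simon
inequality \cite[Corollary~3.2]{MantegazzaPozzetta} provides $\theta'>0$ with
$|\mathcal E(u)-\mathcal E(0)|^{1-\theta'}\leq C\|\mathcal E'(u)\|_{W^{-2,2}}$
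near zero. By the first variation formula, the right-hand side is at most
$C\|G\|_2$. This proves \eqref{eq:LS}.
\end{proof}

\begin{proposition}[Convergence criterion]\label{prop:convergence}
If $n=1$, or if $L_*:=\liminf_{t\to\infty}L(t)<\infty$, then $\gamma_t$
converges smoothly to an elastic profile.
\end{proposition}

\begin{proof}
We may assume $\Delta>0$, since otherwise the flow is eventually stationary.
Apply Lemma~\ref{lem:LS} with $L_1=\infty$ if $n=1$, and with
$L_1=L_*+2C_1+2$ otherwise. Where the lemma applies,
\[
 \sqrt D\leq\Delta^{\theta-1}D=-\theta^{-1}(\Delta^\theta)' .
\]
If $n=1$, this and \eqref{eq:length} bound $L$. Otherwise choose
$t_2\geq t_1$ with $L(t_2)<L_*+1$ and $\Delta(t_2)^\theta\leq\theta$. As long
as $L\leq L_1$ after $t_2$, \eqref{eq:length} gives $L\leq L_1-1$. Hence
$L\leq L_1$ for all $t\geq t_2$.

In both cases $L$ is bounded and $\Delta'\leq-\Delta^{2-2\theta}$ for large
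$t$. Therefore $\Delta(t)\leq Ct^{-1/(1-2\theta)}$. For $0<p<1$, H\"older's
inequality gives $\int_t^{2t}D^p\leq t^{1-p}\Delta(t)^p$. If $p<1/2$ is close
to $1/2$, this is bounded by a negative power of $t$, and so
$\int_0^\infty D^p\dd t<\infty$.

At times with $D\leq1$, Lemma~\ref{lem:harnack} gives a fixed bound
$N\leq N_1$. By \eqref{eq:doubling}, $N\leq2N_1$ on a subsequent interval of
fixed length. Every sufficiently late interval of that length contains a time
with $D\leq1$. Thus $N$ is bounded, and Lemma~\ref{lem:regularity} bounds $v$
and all derivatives of $V$. Interpolation gives
\[
 \|\partial_s^mV\|_\infty\leq C_m\|V\|_2^{2p}\leq C_m'D^p,
\]
which is integrable in time. By Lemma~\ref{lem:regularity}, $\gamma_t$
converges smoothly. The limit has $D=0$, so it is elastic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedded}]
The conditions $\kappa>0$ and $n=1$ persist, so every $F_t$ is embedded by
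Lemma~\ref{lem:angle}. Proposition~\ref{prop:convergence} and
Lemma~\ref{lem:elastic} give smooth convergence to an embedded M\"obius image
of the Clifford torus. Near such a torus the flow converges exponentially in
each $C^m$ norm modulo reparametrization \cite[Theorem~1.1]{JakobGlobal}.
Hence the invariant quantities $\|\partial_s^mV\|_\infty$ decay
exponentially. Integration in time gives the rate in the original
parametrization.
\end{proof}

\section{Conformal degeneration and the optimal threshold}\label{sec:degeneration}

\begin{lemma}[Closed chains of catenaries]\label{lem:chains}
For every $n\geq1$ and $0<\varepsilon<1$ there is a profile with turning
number $n$ and $E\leq8(n+1)(1+2\varepsilon)^2$.
\end{lemma}

\begin{proof}
For $|\lambda-1|\leq\varepsilon$ and large $\ell$, consider the positive,
even, $\ell$-periodic function
\[
 \kappa_\lambda(s)=\lambda\sum_{i\in\Z}Q(s-i\ell).
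\]
The period map of $\phi_s=\kappa_\lambda-\cos\phi$ is a lift of a circle
diffeomorphism. Its rotation number
$\operatorname{rot}(\lambda)=\lim_{m\to\infty}\phi(m\ell)/(2\pi m)$ is
continuous in $\lambda$. We claim that, for large $\ell$,
\begin{equation}\label{eq:rot}
 \operatorname{rot}(1-\varepsilon)\leq0,\qquad
 \operatorname{rot}(1+\varepsilon)\geq1 .
\end{equation}

Let $\lambda=1\pm\varepsilon$, and first solve $\phi_s=\lambda Q-\cos\phi$
with $\phi(0)=0$. Since $Q\to0$, the solution tends to a zero of the cosine
as $s\to\infty$. The difference $\chi=\phi-\phi_0$ satisfies
$\chi_s=(\lambda-1)Q+a\chi$, with $a$ as in Lemma~\ref{lem:noncrossing}. It
therefore has the sign of $\lambda-1$ for $s>0$. The limit of $\phi$ is not
$\pi/2$, since then $a\to1$ and $|\chi|$ would eventually increase while
tending to zero. So at some large $r$ we have $\phi(r)>\pi$ if $\lambda>1$,
and $\phi(r)<0$ if $\lambda<1$.

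For large $\ell$ these inequalities also hold for the odd solution of the
periodic equation. They persist up to $s=\ell/2$. Indeed, the level $\pi$ is
crossed only upwards, and the level $0$ only downwards where
$\kappa_\lambda<1$. The increment of $\phi$ over $[-\ell/2,\ell/2]$ thus
exceeds $2\pi$ in the first case and is negative in the second. This proves
\eqref{eq:rot}.

Choose $\lambda$ with $\operatorname{rot}(\lambda)=n/(n+1)$, and let
$\gamma\colon\R\to\HH^2$ be a unit-speed curve with curvature
$\kappa_\lambda$. There is an orientation-preserving isometry $\Phi$ with
$\gamma(s+\ell)=\Phi(\gamma(s))$. Modulo $2\pi$, solutions of
\eqref{eq:angle} correspond to the choices of the ideal point placed at
$\infty$. Hence the period map is conjugate to the action of $\Phi^{-1}$ on
the ideal boundary. Its rotation number shows that $\Phi$ is a rotation of
order $n+1$. Thus $\gamma$ closes with length $(n+1)\ell$ and turning number
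$n$. Its energy is $(n+1)\lambda^2(8+o(1))$ as $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:immersed}]
If $\liminf L<\infty$, Proposition~\ref{prop:convergence} gives (a).
Otherwise $L\to\infty$. Choose $t_j\to\infty$ with $D(t_j)\to0$.
Proposition~\ref{prop:long} gives $E_\infty=8k$ with $k\geq n+1$, which is
(b) by \eqref{eq:energy}.

By Lemma~\ref{lem:elastic}, there is $\varepsilon_n>0$ such that every
elastic profile with turning number $n$ has
$\Will\geq4\pi(n+1)+\varepsilon_n$. This excludes (a) below that level. In
either alternative, $\Will(F_0)\geq\lim\Will(F_t)\geq4\pi(n+1)$. If
$\Will(F_0)=4\pi(n+1)$, the energy would be constant and $\gamma_0$ would be
elastic, which is impossible. Lemma~\ref{lem:chains} shows that the lower
bound is the infimum.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
By Theorem~\ref{thm:immersed}, $\Will\leq12\pi$ forces $n=1$, so
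Theorem~\ref{thm:embedded} applies. The divergent trajectories are those of
Theorem~\ref{thm:immersed} with $n=2$ and energy close to the infimum.
\end{proof}

\begin{remark}[Geometry of the degeneration]
In alternative (b), Lemma~\ref{lem:decomposition} describes the tori along a
sequence of times with $D\to0$. They have $k$ necks, each of which converges
locally to a catenoid after a M\"obius transformation. Between the necks the
profile is long and nearly geodesic, so the surface is locally close to a
round sphere. The limiting energy $4\pi k$ is that of $k$ round spheres.
\end{remark}

\begin{remark}[The Hopf sector]\label{rem:hopf}
For Hopf tori the weight $\kappa^{-4}$ in \eqref{eq:flow} is replaced by
$(1+\kappa^2)^{-2}$, and $\kappa$ may change sign. The identity
\eqref{eq:squares} uses the homogeneity of the weight, and its analogue for
$\int(1+\kappa^2)^{-2}\kappa_s^2\dd s$ contains terms of both signs. Our
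proof therefore does not remove the global existence hypothesis from the
convergence theorem for Hopf tori in \cite{AhmedouJakob}.
\end{remark}

\end{document}
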